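\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\hol}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sV}{\mathcal V}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\od}{\overline d}
\newcommand{\Ga}{\Gamma}
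\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}

\title[Hypersurfaces in Abelian varieties]{Deformation types and differentiable types of ample hypersurfaces in Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all compact complex manifolds deformation equivalent to a smooth hypersurface of type $(d_1,\dots,d_{n+1})$ in an Abelian variety. They are projective, and they form a connected component of the moduli space which is irreducible exactly when $d_1=1$. This corrects and extends a theorem of Catanese and Lee.

For $d_1=1$ there are no other K\"ahler complex structures. This condition is sharp: for each $d_1>1$, and for all but finitely many $(d_2,d_3)$, there is a surface diffeomorphic but not deformation equivalent to the hypersurface. Further components also occur in every dimension $n\ge3$.
\end{abstract}

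\maketitle

\section{Introduction}

Two questions about a compact complex manifold go back to the work of Kodaira and Spencer: what are its deformations in the large, and do they exhaust the complex structures on the underlying differentiable manifold? We consider them for a smooth ample hypersurface $X$, of dimension $n\geq 2$ and polarization type $\od=(d_1,\dots,d_{n+1})$, in an Abelian variety. This is the basic case of the Inoue type varieties of Bauer and Catanese \cite{BC}.

Small deformations of $X$ are again hypersurfaces \cite{KS}. Catanese and Lee \cite{CL1} proved that their canonically polarized limits are iterated univariate coverings of normal type. In \cite[Theorem 1.1]{CL2} they stated that these coverings and the hypersurfaces together form an irreducible connected component of the moduli space, and of the K\"ahler part of Teichm\"uller space. For $d_1=1$ they proved that there is no other component if $n=2$, or if one prescribes $K^n$ or $p_g$. They asked whether the component is always unique, and whether it is a component of the full Teichm\"uller space.

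We answer both questions. First, however, the description of the component has to be amended when $d_1>1$. Take a smooth hypersurface $W\subset A$ of type $\od/h$, $h\geq2$, and a smooth simple cyclic covering $f:Y\to W$ of degree $h$ in the line bundle $\hol_W(W)\otimes P$, with $P\in \mathrm{Pic}^0(A)$. It is of normal type for $P=\hol$. For $P\ne\hol$ it is not, because $f$ is the Albanese map and $f_*\hol_Y$ determines $P$. So coverings of normal type do not form an open set. The right notion is the following.

\begin{defin}
A {\bf tower of type $\od$} is a chain $Y=Y_s\to\dots\to Y_0=W\subset A$, $s\geq 0$, in which:
\begin{itemize}
\item $W$ is a reduced ample divisor in an Abelian variety of dimension $n+1$;
\item $Y_j$ is defined by a monic polynomial of degree $h_j\ge2$ in the total space of the pull-back to $Y_{j-1}$ of a line bundle $L_j$ on $A$;
\item with $m_j=h_1\cdots h_j$, the bundle $L_j$ is \emph{numerically} equivalent to $m_{j-1}W$, and $m_sW$ has type $\od$.
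\end{itemize}
We denote by $\sC$ the class of smooth towers of type $\od$. For $n=2$ we also include the minimal resolutions of towers with rational double points.
\end{defin}

\begin{thm}\label{A}
A compact complex manifold is deformation equivalent to $X$ if and only if it belongs to $\sC$. In particular, the connected component of Teichm\"uller space containing $X$ consists of projective structures.

The irreducible components of the corresponding connected component of the moduli space are in bijection with the sequences $(h_1,\dots,h_s)$, $s\geq0$, of integers $\geq2$ whose product divides $d_1$.
\end{thm}

Projectivity is not automatic here: for $n\geq4$, smooth limits of canonically polarized manifolds can be non-K\"ahler \cite{Li}.

\begin{thm}\label{B}
Let $d_1=1$ and $n\geq3$. A compact K\"ahler manifold whose integral cohomology ring is isomorphic to that of $X$ is a smooth hypersurface of type $\od$ in its Albanese variety.
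\end{thm}

\begin{thm}\label{C}
{\rm(1)} Let $n=2$ and fix $d_1>1$. For all but finitely many $(d_2,d_3)$ there is a canonically polarized surface which is orientedly diffeomorphic to $X$ but not deformation equivalent to it.

{\rm(2)} Let $n\geq3$, and let $d_1$ have at least $n+2$ prime factors, counted with multiplicity. For every $r$ there are types $\od$ beginning with $d_1$ such that at least $r$ canonically polarized manifolds, with distinct values of $K^n$, are orientedly diffeomorphic to $X$.
\end{thm}

Together with the case $n=2$, $d_1=1$ of \cite[\S2]{CL2}, which is unaffected by the amendment, this gives a sharp criterion:
\begin{quote}
\emph{The K\"ahler structures on the oriented manifold $X$ form a single deformation class, for all dimensions and all types with first invariant $d_1$, if and only if $d_1=1$.}
\end{quote}

Several ideas are borrowed. The blow-up procedure of Lemma \ref{dil} is that of \cite{CL1}, and the Albanese map of a limit is treated as in \cite{Ca}. The depth argument of Section \ref{limits} is a form of purity, compare \cite{Cu}. The first diffeomorphic but not deformation equivalent surfaces are due to Manetti \cite{Ma}. Section \ref{surfaces} adapts the idea of Catanese and Wajnryb \cite{CW} of exchanging the two equations of a bidouble covering. Section \ref{higher} follows the approach of Kreck and Traving to complete intersections \cite{Kr}.

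\section{Hypersurfaces with indivisible class}

We write $e$ for the topological Euler characteristic. A smooth ample divisor $W$ has $(-1)^ne(W)=W^{n+1}$.

\begin{prop}\label{euler}
Let $W$ be an irreducible reduced ample divisor in an Abelian variety $A$ of dimension $n+1$, and let $f:Y\to W$ be finite and birational, with $Y$ smooth. Then
$$(-1)^ne(Y)\le(-1)^ne(W)\le W^{n+1},$$
and the second inequality is strict if $W$ is singular.
\end{prop}

\begin{proof}
The complex $\QQ_W[n]$ is perverse, since $W$ is a hypersurface. It surjects onto the simple perverse sheaf $f_*\QQ_Y[n]$. Perverse sheaves on $A$ have non-negative Euler characteristic \cite[Corollary 1.4]{FK}. Applied to the kernel, this gives the first inequality.

Let $L=\hol(W)$, let $\sigma$ be the equation of $W$, and let $J$ be the scheme defined by $\sigma$ and its derivatives. The formulae of Parusi\'nski \cite[\S1]{Pa} and Aluffi \cite[Proposition 2.1]{Al} for the generalized Milnor number give
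$$W^{n+1}-(-1)^ne(W)=\int c(\Omega_A\otimes L)\cap s(J,A).$$
Let $\sE$ be the exceptional divisor of the normalized blow-up of $J$, and put $G=L-\sE$. Since $\Omega_A$ is trivial, the right side equals
$$L^{n+1}-G^{n+1}=\sE\cdot\sum_{i=0}^nL^iG^{n-i}.$$

Let $E$ be a component of $\sE$. Differentiating transversally to $E$ shows that some derivative of $\sigma$ vanishes along $E$ to lower order than $\sigma$. Hence $G|_E$ is generated by the $n+1$ derivatives alone, and they define a finite map $E\to A\times\PP^n$. So $L$ and $G$ are nef on $E$ and $L+G$ is ample on $E$. The contribution of $E$ to the sum is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Y$ be such a manifold, with Albanese map $f:Y\to A$. The class $f_*[Y]$ is determined by the cup product $\Lambda^{2n}H^1\to H^{2n}$. So it is dual to a nondegenerate skew form with elementary divisors $\od$. The image $W$ is thus an ample divisor, and $f$ is birational onto $W$ because $d_1=1$.

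Since $n\geq3$, we have $H^2(Y)=\Lambda^2H^1(Y)$. A K\"ahler class is therefore a pull-back from $A$, and $f$ is finite. Finally $(-1)^ne(Y)=(-1)^ne(X)=W^{n+1}$. By Proposition \ref{euler}, $W$ is smooth and $f$ is an embedding.
\end{proof}

\section{Towers and their small deformations}\label{towers}

Let $f:Y\to W\subset A$ be a tower, and let $w_j$ be the fibre coordinate of $L_j$. Give $w_j$ weight $m_{j-1}$. The monomials $w^I=\prod w_j^{i_j}$ with $0\le i_j<h_j$ take each weight $0,\dots,m_s-1$ exactly once. The one of weight $m_j-1$ is $u_j=\prod_{l\le j}w_l^{h_l-1}$, with $u_0=1$. We have
$$f_*\hol_Y=\sF|_W,\qquad \sF=\bigoplus_I L_I^{-1}w^I,\qquad L_I=\bigotimes_j L_j^{i_j}.$$

Let $G$ be a line bundle on $A$ numerically equivalent to an integral multiple of $W$. Since $\dim A\geq3$, the groups $H^1(A,G)$ and $H^2(A,G)$ vanish unless $G$ is trivial. Consequently:
\begin{equation}\label{coh}
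\parbox{0.85\textwidth}{If $G\not\cong\hol(W)$, then $H^0(A,G)\to H^0(W,G)$ is onto. If $G\not\cong\hol,\hol(W)$, then $H^1(W,G)=0$. Moreover $H^1(W,\hol)=H^1(A,\hol)$.}
\end{equation}

Put the polynomials in Tschirnhausen form. Then all their coefficients extend to $A$, by \eqref{coh}. Write $N_0=\hol(W)$ and $N_j=L_j^{h_j}$. Then $Y$ is the complete intersection in the total space of $\bigoplus L_j$ given by
\begin{equation}\label{eqs}
P_0\in H^0(A,\sF\otimes N_0),\qquad P_j\in w_j^{h_j}+H^0(A,\sF\otimes N_j)\quad(1\le j\le s).
\end{equation}
A general polynomial of this shape is the sum of a polynomial in $w_1,\dots,w_j$ and a term $t_jw_{j+1}$. Here $t_j$ is a constant, which vanishes unless $N_j\cong L_{j+1}$. For our $Y$ all $t_j$ are zero. If $t_j\neq0$ we can eliminate $w_{j+1}$, which merges two consecutive steps. Hence every reduced scheme given by \eqref{eqs} is a tower.

For fixed $(h_1,\dots,h_s)$, the data \eqref{eqs} with all $t_j=0$ form an irreducible family, as $A$ and the line bundles vary. It has smooth members with $L_j=\hol(m_{j-1}W)$, by Bertini's theorem. Here one takes for $W$ the pull-back of a smooth theta divisor under an isogeny. Making all $t_j$ nonzero deforms these members to hypersurfaces. Using simultaneous resolution when $n=2$, we conclude that \emph{every member of $\sC$ is deformation equivalent to $X$}. In particular $f$ is its Albanese map.

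\begin{prop}\label{open}
Every small deformation of a member of $\sC$ is given by equations \eqref{eqs} close to the original ones. Hence it belongs to $\sC$.
\end{prop}

\begin{proof}
We work over the reduced Kuranishi space, and for $n=2$ with the family of canonical models. The Albanese map deforms, and so does the polarization $f_*[Y]$.

We lift the data $(L_j,N_0,w_j,P_j)$ along a small extension $0\to\CC\varepsilon\to R\to R'\to0$ of Artinian quotients of the local ring of the base. Here $w_j$ is viewed as a section of $f^*L_j$, and $P_j$ as a relation among these sections.

Lift the line bundles arbitrarily. By \eqref{coh}, the obstruction to lifting $w_j$ has the form
$$\xi_j=\xi_j'u_{j-1}+\xi_j''w_j\in H^1(Y,L_j),\qquad \xi_j''\in H^1(A,\hol).$$
By changing the lift of $L_j$ we make $\xi''_j=0$. Locally on $A$, we can lift the $w_j$, and lift the $P_j$ to relations among them. Comparing these local lifts gives, for $j\geq1$,
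$$\sum_{l\le j}\frac{\partial P_j}{\partial w_l}\,\xi_l+\pi_j|_Y=0\quad\text{in }H^1(Y,N_j),$$
with $\pi_j\in H^1(A,\sF\otimes N_j)$. The class $\pi_j$ involves only the monomial $w_{j+1}$. If $\xi_l=0$ for $l<j$, the coefficient of $u_j$ in this identity is $h_j\xi_j'$. By induction all $\xi_j$ vanish, so the $w_j$ lift.

The kernel of $\sF\to f_*\hol_Y$ is $\sF(-W)$. So the obstruction to lifting $P_j$ as a relation lies in $H^1(A,\sF\otimes N_j(-W))$. This group is either zero or $H^1(A,\hol)u_j$.

For $j=0$ we remove the obstruction by changing the lift of $N_0$. For $j\geq1$, suppose the group is nonzero. Replace $w_j$ by $w_j+\varepsilon ru_{j-1}$, with $r\in H^0(W,\hol(W))$. This changes the obstruction by $\pm h_j$ times the image of $r$ under the surjection $H^0(W,\hol(W))\to H^1(A,\hol)$. It does not affect $P_0,\dots,P_{j-1}$. Thus all the $P_j$ lift in turn.

The data are parametrized by a complex space over the base, and we have found a formal section. By Artin approximation there is a convergent one. The nearby fibres are then embedded in the flat family defined by \eqref{eqs}, and so they coincide with its fibres.
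\end{proof}

\section{Limits of towers, and proof of Theorem \ref{A}}\label{limits}

In the next lemma $\sX\to\Delta$ is a smooth proper family over a small disc with coordinate $t$, with connected central fibre $X_0$. We write lci for local complete intersection.

\begin{lemma}\label{dil}
Let $\sZ\to\Delta$ be flat and lci, with reduced irreducible central fibre $Z$. Let $\varphi:\sX\to\sZ$ be a map over $\Delta$ whose image $\Sigma$ is a Cartier divisor, normal away from $Z$. Assume that $\Sigma|_Z=cV$, where $V$ is a reduced irreducible Cartier divisor.

Then the normalization of $\Sigma$ is lci. Its central fibre is reduced and irreducible. This fibre is obtained from $V$ by successive univariate coverings, of degrees $c_1,c_2,\dots$ with product $c$, in the line bundles $N,N^{c_1},N^{c_1c_2},\dots$, where $N=\hol_V(V)$.
\end{lemma}

\begin{proof}
If $c=1$, then $\Sigma$ is lci and regular in codimension one, hence normal.

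Let $c>1$, and write locally $V=\{t=\sigma=0\}$. Let $\sZ'$ be the open part $\{\sigma=tw\}$ of the blow-up of $V$. It is flat and lci, and its central fibre $Z'$ is the total space of $N$. Since $\varphi^*\sigma$ vanishes on $X_0$, the map $\varphi$ lifts to $\sZ'$. The new image $\Sigma'$ is the total transform of $\Sigma$ minus a multiple of $Z'$, so it is Cartier.

The divisor $\Sigma'|_{Z'}$ is polynomial in $w$, and its support is the image of $X_0$, which is compact and irreducible. Compactness shows that it is defined by a monic polynomial. Irreducibility shows that this polynomial is generically a power $Q^{c'}$, with $Q$ monic and reduced. The coefficients of $Q$ are polynomials in those of $Q^{c'}$, so they are holomorphic. Thus the hypotheses hold again for $V'=\{Q=0\}$. Its normal bundle is $N^{\deg Q}$, and $c=c'\deg Q$.

The map $\Sigma'\to\Sigma$ is finite and bimeromorphic. It is not an isomorphism, since otherwise $\sigma$ would vanish on the scheme $cV$. As the normalization is finite, the process reaches $c=1$.
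\end{proof}

\begin{prop}\label{closed}
Let $p:\sX\to\Delta$ be a smooth proper family of connected complex manifolds over a disc. If $X_t\in\sC$ for all $t$ in a nonempty open set $U$, then $X_0\in\sC$.
\end{prop}

\begin{proof}
\emph{Step 1: the Albanese map.}
The sheaf $p_*\Omega^1_{\sX/\Delta}$ is locally free of rank $n+1$, and its fibres inject into $H^0(X_t,\Omega^1)$. Its sections are fibrewise closed, since they are so over $U$. On any compact complex manifold, closed holomorphic $1$-forms and their conjugates are independent in $H^1(\CC)$. Integration therefore defines a family of tori $\sA\to\Delta$ and a map $f:\sX\to\sA$.

The class $f_*[X_t]$ is constant and nondegenerate. So every $f_t$ is generically finite onto an ample divisor, and $X_t$ is Moishezon.

\emph{Step 2: the tower in the family.}
We may assume that the sequence $(h_j)$ is the same for uncountably many $t\in U$. For such $t$, consider $h^0(X_t,f^*G)$ as $G$ ranges over the line bundles numerically equivalent to $L_j$. By Section \ref{towers} this function jumps at no more than two points, and $L_j$ is one of them. By semicontinuity, the jump locus in the relative Picard variety contains a curve, finite over the base, passing through uncountably many of these $L_j$. So after a finite base change, there are line bundles $\sL_j$ on $\sA$ inducing the $L_j$ for uncountably many $t$. The base is now an open Riemann surface.

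Choose sections $w_j$ of $f^*\sL_j$ inducing the tower coordinates on one general such fibre. On each of these fibres, every section of $L_j$ lies in the algebra of $Y_j$, by \eqref{coh} and a comparison of weights. Hence, outside a discrete set of values of $t$, the monomials $w^I$ form a basis of $f_*\hol_\sX$ over $f(\sX)$. Moreover those in $w_1,\dots,w_j$ span a subalgebra.

Now restrict to a small disc around a point over $0$. Let $\sV_j$ be the normalization of the image of $(f,w_1,\dots,w_j)$. Away from $t=0$ this image is already normal, since it is flatly dominated by the Stein factorization $\sY=\sV_s$ of $f$.

Apply Lemma \ref{dil} first to $\sZ=\sA$, and then successively to the total space of $\sL_j$ over $\sV_{j-1}$. At these later stages $\Sigma$ is defined by the minimal polynomial of $w_j$. Its coefficients are bounded, hence holomorphic on $\sV_{j-1}$. Its restriction to $t=0$ is a power of a reduced monic polynomial, as in the proof of the lemma. The class of $\sL_j$ is the direct image of the class of a fibre of $\sV_{j-1}$. We conclude that $\sY$ is normal and lci, and that its central fibre $Y_0$ is a tower of type $\od$.

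\emph{Step 3: the contraction $g:\sX\to\sY$.}
Let $n=2$. The map $g$ is crepant on the general fibre and does not contract $X_0$, so it is crepant. It is an isomorphism over all but finitely many points of $Y_0$. Hence $Y_0$ is normal and $X_0\to Y_0$ is a crepant resolution, as required.

Let $n\geq3$. The exceptional locus $B$ of $g$ lies in $X_0$. Suppose that it contains a prime divisor $E$ of $X_0$. By the Lefschetz theorem for $X$, we have $[E]=f_0^*\xi$ for some $\xi\in H^2(A_0,\QQ)$. Then
$$0=f_{0*}[E]=\xi\cup f_{0*}[X_0],$$
so $\xi=0$ by hard Lefschetz. This is impossible, because an effective divisor on a Moishezon manifold has nonzero class. Hence $B$ has codimension at least $3$ in $\sX$.

As $\sY$ is lci, $g^*\Omega_\sY$ has projective dimension at most one. So it has depth at least two along $B$. The map $g^*\Omega_\sY\to\Omega_\sX$ is an isomorphism off $B$, and therefore everywhere. Thus $g$ is unramified, hence finite, hence an isomorphism.
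\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In any family, the set of fibres belonging to $\sC$ is open by Proposition \ref{open}. Given a point of its closure, resolve the base and choose a disc through a preimage of that point which meets the open set. Proposition \ref{closed} then shows that the set is closed. With Section \ref{towers}, this proves the first assertion.

Each sequence $(h_j)$ gives an irreducible subset of the moduli space. Its general member has $L_{j+1}\not\cong N_j$ for all $j$. By Proposition \ref{open}, it is then an interior point of that subset. So the closures of these finitely many subsets are the irreducible components.

They are distinct. Indeed, by the Krull--Schmidt theorem, the Albanese map determines the summand $M_i^{-1}$ of weight $i$ in $f_*\hol_Y$. For a general member, $h_j$ is the least $h$ such that either $hm_{j-1}=m_s$ or $M_{hm_{j-1}}\not\cong M_{m_{j-1}}^h$.
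\end{proof}

Since a normal tower is flat over $W$, we note that \emph{the Albanese image of any manifold deformation equivalent to $X$ is normal}.

\section{Surfaces with non-normal Albanese image}\label{surfaces}

We prove Theorem \ref{C}(1). Fix a prime $m$ dividing $d_1$, and put $k=m-1$ and $\mu=2d_1/m$. We shall construct a surface $Y$ whose Albanese image is singular along two elliptic curves. The surfaces $X$ and $Y$ will be obtained from one and the same $4$-manifold by filling its boundary in two ways.

\subsection{Two fillings of a circle bundle}\label{fill}

Let $\Ga$ be an elliptic curve with flat coordinate $z$, and let $\La=\hol_\Ga(\mu o)$, with a Hermitian metric. Let $\beta$ be the section of $\La$ vanishing only at $o$. We use fibre coordinates $x\in\La^{-1}$, $y,v\in\La$ and $u,w\in\La^m$.

Take $a,b\in H^0(\La^{m^2})$ and a small $\ep\in H^0(\La^m)$ such that $ab\ep$ has simple zeros. Let $D=\{u^m=a,\ w^m=b\}$, and let $N$ be the unit disc bundle of $\La^{-1}$ over $D$. Put
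\begin{align*}
U'&=\{y^m=ax^{mk}+\ep,\ \ w^m=b,\ \ |x|\le1\},\\
U''&=\{u^m=a,\ \ v^m=bx^{mk}+\ep,\ \ |x|\le1\}.
\end{align*}
Through $y=ux^k$ and $v=wx^k$, both boundaries are small perturbations of $\partial N$. We identify them with it.

In $U''$ we may replace $\ep$ by any small smooth section of $\La^m$ over the curve $\{u^m=a\}$ whose zeros are nondegenerate, positive, and distinct from those of $b$. This does not change $U''$ relative to its boundary, because such sections form a connected space. Indeed, one first matches the zeros of two sections by an isotopy. One then kills the homotopy class of their ratio by moving one zero around a loop.

The exchange $(u,w)\mapsto(w,-u)$ carries $U'$ for $(a,b,\ep)$ to $U''$ for $(b,(-1)^ma,(-1)^m\ep)$. Compose it with transport along a path of such triples back to $(a,b,\ep)$. We obtain a bundle automorphism $\psi$ of $N$ such that
\begin{equation}\label{psi}
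\psi|_{\partial N}\ \text{ extends to a diffeomorphism }\ U'\to U''.
\end{equation}

For general $a',b'\in H^0(\La^{m^2+1})$ and $R\gg0$, let
$$Z^{\rm loc}=\{u^m=a+a'x,\ \ w^m=b+b'x,\ \ |x|\le R\}.$$
We view $N$ as a tubular neighbourhood of $D=\{x=0\}$ in $Z^{\rm loc}$. Call an automorphism of $N$ \emph{extendable} if it is induced by a diffeomorphism of $Z^{\rm loc}$ which is the identity near the boundary.

Consider pairs $P=(P_1,P_2)$ of polynomials $\sum_{i+j\le m}c_{ij}u^iw^j$, with $c_{ij}\in H^0(\La^{m(m-i-j)})$. Let $\sP$ be the space of those whose leading forms are coprime and for which $D_P=\{P_1=P_2=0\}$ is smooth. A loop in $\sP$ based at $(u^m-a,w^m-b)$ has a monodromy acting on $N$.

\begin{lemma}\label{ext}
If the leading forms stay close to $(u^m,w^m)$ along the loop, the monodromy is extendable.
\end{lemma}

\begin{proof}
By Bertini's theorem, the surface $Z_P=\{P_1=a'x,\ P_2=b'x\}$ is smooth for $P$ outside a proper algebraic subset. We may assume that the loop avoids this subset.

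Rescale $x$ by $R$ and $(u,w)$ by $R^{1/m}$. For large $R$, all the $Z_P$ along the loop become close, near $|x|=R$, to $\{u^m=a'x,\ w^m=b'x\}$. This surface is smooth for $x\neq0$. So the family of pairs $(Z_P\cap\{|x|\le R\},D_P)$ is trivial near the boundary, and its monodromy is the required extension. The same rescaling shows that $Z^{\rm loc}$ does not depend on $R$.
\end{proof}

\begin{lemma}\label{odd}
If $m$ is odd, $\psi$ is extendable.
\end{lemma}

\begin{proof}
The connected group $SL_2\times SL_2$ acts on $\sP$, through the variables and through the pair of equations. It preserves the resultant of the leading forms. For odd $m$, the exchange followed by $(P_1,P_2)\mapsto(P_2,-P_1)$ takes $(u^m-a,w^m-b)$ to $(u^m-b,w^m+a)$. Hence $\psi$ is the monodromy of a loop along which the resultant is constant.

Let $\sR$ be the space of coprime pairs of binary forms of degree $m$. It is a fibre bundle over $\CC^2\setminus0$, with fibre the space of coprime pairs of monic polynomials. By \cite{Ch}, the resultant therefore gives $\pi_1(\sR)\cong\ZZ$. So our loop is null-homotopic in $\sR$.

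The map $\sP\to\sR$ is smooth and surjective, with connected fibres. By \cite[Lemma 1.5]{No}, the kernel of $\pi_1(\sP)\to\pi_1(\sR)$ comes from any general fibre. Choose this fibre near $(u^m,w^m)$ and apply Lemma \ref{ext}.
\end{proof}

Now let $m=2$. Let $\DD$ be a disc around $o$, and let $T$ be the closure of its complement. Take $a,b$, and the path defining $\psi$, close to $(\beta^4,\beta^4)$. Then $D$ is the union of a surface $S$ over $\DD$ and four copies of $T$. Let $\gamma$ be a component of $\partial S$. We lift the Dehn twist $\tau_\gamma$ to $N$ using a trivialization of $\La$ near $\DD$.

\begin{lemma}\label{even}
Either $\psi$ is extendable, or both $\psi\tau_\gamma^{-1}$ and $\psi^{-1}\tau_\gamma^{-1}$ are.
\end{lemma}

\begin{proof}
The form $\omega=dz/\det(\partial P/\partial(u,w))$ defines a framing of $S$. Let $\sM$ be the group of isotopy classes of diffeomorphisms of $S$ which commute with the projection to $\Ga$ near $\partial S$ and preserve the homotopy class of this framing. It acts on $N$, and it contains $\psi$ and $\tau_\gamma$.

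Let $\sM'\subset\sM$ be the monodromy group of the loops in $\sP$ with leading forms $(u^2,w^2)$ along which $D_P$ is unramified over $T$. Its elements are extendable by Lemma \ref{ext}. It suffices to prove that $\sM=\sM'\cup\sM'\tau_\gamma$.

Let $\sM_0\subset\sM$ be the subgroup fixing $\partial S$. The change of the framing relative to $\partial S$ is a homomorphism
$$\nu:\sM_0\to\ZZ^4/\ZZ(1,1,1,1).$$
We use the following result of Calderon and Salter \cite[Theorem B]{CS}. Suppose that $S$ has genus at least $5$ and retracts onto a configuration of curves of winding number zero. Suppose that these meet pairwise at most once, with intersection graph a tree containing $E_6$. Then their Dehn twists generate $\ker\nu$.

Let $\ell=4\mu$, so that $S$ has genus $2\ell-3$. The zeros $p_i$ of $a$ and $q_i$ of $b$ may be any points near $o$ with $\sum p_i=\sum q_i=0$. Place them on an embedded polygonal arc $p_\ell\dots p_1q_1\dots q_\ell$, for instance a double spiral, with $p_1q_1$ very short. The preimage of $p_1q_1$ is one circle, and the preimage of every other edge is two circles. The resulting graph is a star with four arms of length $\ell-1$, and $S$ retracts onto the configuration.

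Each edge can be collapsed while keeping both sums zero; for $p_1q_1$ one compensates by slightly moving $p_2$. When two nodes appear, a term linear in $u$ or $w$ allows us to smooth them independently. So each circle is a vanishing cycle, it has winding number zero, and its twist lies in $\sM'$. Thus $\ker\nu\subset\sM'$.

Next consider small generic perturbations of the pairs $(u^2-\beta^4-\lambda\beta^2w,\ w^2-\beta^4)$, with $\lambda$ going around $1$ or $-1$. Consider also the same loops with $u$ and $w$ interchanged. They transpose two sheets over $T$, and these transpositions generate the symmetric group $\mathfrak S_4$. Along such a loop run twice, the Jacobian $4uw$ winds once on those two sheets and not on the others. By conjugation, $\nu(\sM'\cap\sM_0)$ contains all sums of two distinct basis vectors. It therefore contains all vectors with even coordinate sum.

Finally, $\nu(\tau_\gamma)$ is a basis vector multiplied by the winding number $\pm(4\mu-1)$ of $\gamma$, which is odd.
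\end{proof}

By transport along a path, the alternative which holds does not depend on $(a,b)$.

\subsection{The construction}

\begin{lemma}\label{jets}
For all but finitely many $(d_2,d_3)$ there are an Abelian threefold $A$, an ample line bundle $H$ of type $\od/m$, and an elliptic curve $\Ga\subset A$ with $H\cdot\Ga=m\mu$, having the following property. The sections of $H$, and those of $mH$, surject onto the neighbourhood of order $2m^2$ of the union of any three translates of $\Ga$.
\end{lemma}

\begin{proof}
Take a symplectic basis $\lambda_i,\lambda_i'$ for the type $\od/m$. The vectors $\lambda_1$ and $2m\lambda_1'+\lambda_2$ span a primitive sublattice of degree $m\mu$. Choose a compatible complex structure on it, and a very general one on its orthogonal complement. This defines $\Ga\subset A$, with $A/\Ga$ of Picard number one.

We have $H\equiv\pi^*\theta+F$, where $\pi:A\to A/\Ga$, the $\QQ$-class $F$ is nef, and $\theta^2=H^3/3m\mu$. The Seshadri constant of $\theta$ is at least $\frac12\sqrt{\theta^2}$ by \cite{St}, so it tends to infinity. On the blow-up of three translates, with exceptional divisor $\sE$, the class $H-(2m^2+2)\sE$ is then nef and big. Kawamata--Viehweg vanishing concludes the proof.
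\end{proof}

Choose $o$ so that $H|_\Ga=\La^m$. Near $\Ga$, the threefold $A$ is the product of $\Ga$ and a ball, and $H$ is the pull-back of $\La^m$. Write the coordinates of the ball as $\rho(s_1,s_2)$, with $\rho$ small. Put $x_1=s_1^2-1$ and $x_2=s_2$. These functions generate the ideal $I$ of two translates $\Ga_\pm=\{s=(\pm1,0)\}$.

Choose $\alpha\in H^0(\La)$ with $\alpha(o)\ne0$, and put $y=\alpha x_1+\beta x_2$. A smooth splitting gives coordinates $(x,y)$, with
$$(x_1,x_2)=x(\beta,-\alpha)+y\,\mathbf n,\qquad y(\mathbf n)=1.$$
By the base point free pencil trick, $a=\tilde a(\beta,-\alpha)$ for a form $\tilde a(x_1,x_2)$ of degree $mk$ with coefficients in $H^0(\La^m)$. Set
$$\sigma^0=y^m-\delta^m\tilde a,\qquad Q^0=b-\eta\beta^{m^2}s_1,\qquad b_\pm=b\mp\eta\beta^{m^2}.$$
The small constants are chosen in this order: $\eta$, the size of $\ep$, $\delta$, $\rho$.

Let $\sG$ be the affine space of pairs $(\sigma,Q)\in H^0(H)\times H^0(mH)$ with $\sigma\equiv\sigma^0$ modulo $I^{mk+1}$ and $Q\equiv Q^0$ modulo $I$. For a general member, $W=\{\sigma=0\}$ is smooth off $\Ga_\pm$, by Lemma \ref{jets} and Bertini's theorem. The substitution $y=\delta ux^k$ gives
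\begin{equation}\label{chart}
\sigma=\delta^mx^{mk}\bigl(u^m-a+O(\delta)+O(x)\bigr).
\end{equation}
Using local holomorphic splittings, we see that $W$ is not normal and that its normalization $\widetilde W$ is smooth. The preimage $E=\{x=0\}$ of $\Ga_+\cup\Ga_-$ is isotopic to two copies of $\{u^m=a\}$. Adjunction gives $K_{\widetilde W}=H-k^2E$.

Let $Z\to\widetilde W$ be the smooth covering $w^m=Q$. It contains the disc bundles $N_\pm$ associated with $(a,b_\pm)$. Let $Z^\circ$ be the complement of their interiors. The members of $\sG$ giving a smooth $Z$ form a connected set. So $(Z,N_\pm)$ is well defined up to diffeomorphism.

\begin{lemma}\label{glue}
{\rm(i)} Each $N_\pm$ lies in a copy of $Z^{\rm loc}\subset Z$ disjoint from the other.

{\rm(ii)} $X$ is diffeomorphic to $Z^\circ\cup U'_+\cup U'_-$.

{\rm(iii)} There is a smooth cyclic covering $Y\to\widetilde W$ of degree $m$, with $K_Y$ the pull-back of $mH$, which is diffeomorphic to $Z^\circ\cup U''_+\cup U''_-$.
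\end{lemma}

\begin{proof}
(i) By Lemma \ref{jets} we can add to $(\sigma,Q)$ a large multiple $R_1$ of a pair with prescribed terms of the next order. This adds $-R_1x\,(a'+O(\delta)+O(x))$ to the bracket in \eqref{chart}, and $R_1x\,(b'+O(\delta)+O(x))$ to $Q$. Replace $x$ by $x/R_1$ and let $R_1\to\infty$. The equations converge to those of $Z^{\rm loc}$, up to $O(\delta)$.

(ii) Let $\sigma_1$ be a general section of $H$ restricting to $\ep$ on $\Ga_\pm$. For small $r>0$, the surface $\{\sigma=\delta^mr^{mk}\sigma_1,\ w^m=Q\}$ is a smooth tower, so it is diffeomorphic to $X$. Rescale $x$ by $r$ and $y$ by $\delta r^k$. On the rescaled region $|x|\le1$, the equations converge to those of $U'_\pm$, up to $O(\delta)$. Outside this region, the new term is a small perturbation of the equations of $Z$, as one sees in the chart \eqref{chart}.

(iii) Put $M=H+kE$. We first show that $|mM|$ is base point free. This is clear off $E$.

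Let $\sE$ be the exceptional divisor of the blow-up of $I$, and let $W'$ be the strict transform of $W$. The pull-back of $\sE$ to $\widetilde W$ is $E$. Put $G=W'\cap\sE$. On each component $\Ga\times\PP^1$ of $\sE$, the divisor $G$ is $\{y^m=0\}$ if $m\geq3$, and a small deformation of it if $m=2$.

The divisor $\{y^m=0\}$ is the pull-back of $m$ times the diagonal under $(\beta:-\alpha)\times\mathrm{id}$. For $j>0$, the bundle of $(m-1)$-jets of $\hol_{\PP^1}(-j)$ is $\hol(-j-m+1)^{\oplus m}$. Indeed, by Euler's formula, the homogeneous partial derivatives of order $m-1$ give an isomorphism. So the direct image on $\Ga$ of the restriction of $mH+j\sE$ to $\{y^m=0\}$ is
$$(\La^{m^2-j-m+1})^{\oplus m}.$$
For $1\le j\le mk$ the exponent is positive. Hence $(mH+j\sE)|_G$ is globally generated and has vanishing $H^1$. For $m=2$ this persists by semicontinuity.

Moreover $H^1(W',mH)=0$. This follows from $H^1(mH)=0$ and $H^2(kH+m\sE)=0$ on the blow-up; the latter holds because $H^1(\Ga,kH)=0$. By induction, $H^1(W',mH+j\sE)=0$ for $0\le j\le mk$. Hence the sections of $mH+mk\sE$ generate it along $G$, which proves the claim.

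Let $\mathbf e$ be the equation of $E$, and let $\ep'\in H^0(mM)$ be general and small. Define $Y$ by
$$v^m=Q\mathbf e^{mk}+\ep'.$$
It is smooth, and $K_Y=K_{\widetilde W}+kM=mH$. Away from $E$ it is a small deformation of $Z$. Near $E$ we identify $\mathbf e$ with $x$. The rescaling used in (ii) then gives $U''_\pm$, with $\ep'|_E$ in place of $\ep$. This replacement is allowed, as noted in \S\ref{fill}.
\end{proof}

If $\psi$ is extendable, then \eqref{psi} and Lemma \ref{glue} show that $X$ and $Y$ are diffeomorphic. By Lemma \ref{odd}, this settles the case of odd $m$.

\subsection{The prime $2$}

We may assume the second alternative of Lemma \ref{even}. Consider the intermediate manifold
$$V=Z^\circ\cup U''_+\cup U'_-.$$
By \eqref{psi}, cutting $V$ along $\partial N_+$ and regluing by $\tau_\gamma$ gives $X$. Doing the same along $\partial N_-$ gives $Y$. We shall find a diffeomorphism of $V$ which carries one operation to the other.

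First we describe a piece of $V$. Let $F$ be a polynomial in $(s_1,s_2)$ of degree at most $2m^2$, whose coefficients are sections of $H|_\Ga$ or of $mH|_\Ga$. Lemma \ref{jets} gives a global section equal to $F+O(\rho)$ on compact sets, depending linearly on $F$. Such polynomials realize all the jets occurring in the definition of $\sG$. So a small correction gives members of $\sG$ arbitrarily close to $(\sigma^0,Q^0)$ on any given compact set.

Trivialize $\La$ by $\beta$ on $\Ga\setminus o$, and write $s=s_1$. On $\{y=0\}$ we have $x=s^2-1$. For small $\delta$ and $\rho$, the surface $Z$ is therefore close to $\{u^2=a,\ w^2=b-\eta s\}$ on a given compact set. Hence $V$ contains any prescribed compact part of the family of curves
\begin{equation}\label{model}
y^2=a\,(s+1)^2+\ep,\qquad v^2=(b-\eta s)(s-1)^2+\ep,\qquad z\in\Ga\setminus o,
\end{equation}
where $y$, $v$ and $\ep$ have been rescaled. The pieces $U'_-$ and $U''_+$ lie near $s=-1$ and $s=1$.

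A fibre of \eqref{model} is a bidouble covering of the $s$-line. Away from the zeros of $ab_+b_-$, the first equation has two branch points $p_1,p_2$ near $-1$. The second has two branch points $q_1,q_2$ near $1$, and a third one, $q$, near $b/\eta$.

Take $\ep$ to be a small multiple of a general section close to $\beta^2$. Then $a$, $b$ and $\ep$ are nearly constant on $T$. So over $T$ the family is a product $T\times C$, by a trivialization which preserves $s$ outside discs around the branch points.

The sheet of $\partial N_\pm$ bounded by $\gamma$ is $T\times c_\pm$, where $c_\pm\subset C$ lifts a small positively oriented circle around $s=\pm1$. The two regluings are supported in $(\text{collar of }\partial T)\times c_\pm$. They are given there by the same formula in the coordinates $z$ and $\arg x$. So it suffices to find a diffeomorphism of $V$ which restricts on $T\times C$ to $\mathrm{id}\times g$, where $g$ takes the oriented curve $c_+$ to the oriented curve $c_-$.

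Let $d\subset C$ be a vanishing cycle for an arc in $\DD$ starting on $\partial T$. Then $\mathrm{id}\times\tau_d$ extends to $V$, by the following standard argument (compare \cite[Lemma 6]{Au} and \cite{Go}). Enlarge $T$ by a collar and a neighbourhood of the arc, obtaining $T^+$. A neighbourhood of $T\times d$ and of the thimble is a Lefschetz fibration over $T^+$, with annulus fibre and one critical point. Push the critical value once around $T$, in $T^+\setminus T$. This isotopy of the base lifts to a diffeomorphism of the fibration which equals $\mathrm{id}\times\tau_d^{\pm1}$ over $T$ and the identity over $\partial T^+$. On the horizontal boundary it is induced by the isotopy of $T^+$. Undoing that isotopy in a collar extends it to $V$.

Now $c_-$ and $c_+$ are isotopic to components of the preimages of the segments $p_1p_2$ and $q_1q_2$. They are vanishing cycles at a zero of $\ep$. Near a zero of $b$, the function $b/\eta$ is a coordinate covering a large disc, since $\eta$ is small. So we can steer $q$ from $0$ into one of the $p_i$, or into one of the $q_i$; say into $p_1$ or $q_1$. The first motion gives a vanishing cycle $d$, the preimage of $qp_1$. The second gives two vanishing cycles, the components of the preimage of $qq_1$. One of them, $d'$, meets $c_+$ once.

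In the chain $c_-,d,d',c_+$, consecutive curves meet exactly once. The twists about two curves meeting once generate a group containing an element which takes one curve to the other, and an element which reverses them. This provides $g$.

\begin{proof}[Proof of Theorem \ref{C}(1)]
We have shown that $Y$ is orientedly diffeomorphic to $X$. Its canonical class is ample, since $Y\to A$ is finite.

The map $\mathrm{Alb}(Y)\to A$ is an isogeny, of degree $c$ say. It pushes a divisor class of type $\od$ forward to $mH$, which also has type $\od$. Push-forward multiplies the self-intersection by $c^2$, so $c=1$. Hence the Albanese image of $Y$ is the non-normal surface $W$. By Theorem \ref{A}, $Y$ is not deformation equivalent to $X$.
\end{proof}

\section{Further components in higher dimension}\label{higher}

We prove Theorem \ref{C}(2). We shall use two results on closed manifolds of dimension $2n\geq6$.
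\begin{itemize}
\item Manifolds with the same Euler characteristic and with bordant normal $(n-1)$-smoothings in the same normal $(n-1)$-type become diffeomorphic after connected sum with copies of $S^n\times S^n$ \cite[Theorem C]{Kr}.
\item If the fundamental group is $\ZZ^{2n+2}$, there is a constant $g(n)$ such that these summands can be cancelled whenever one of the manifolds already splits off $g(n)$ of them. This is \cite[Theorem 1.1]{CrS}, stated there for $n\neq3,7$. For all $n\geq3$ it follows from the connectivity theorem of \cite[\S4]{Fr}, as in \cite[\S6]{GRW}.
\end{itemize}

Write $d_1=m=h_1\cdots h_s$, with $s=n+2$ and $h_j\geq2$, and put $m_j=h_1\cdots h_j$. Let $A=\Ga\times B$, where $\Ga$ is an elliptic curve and $(B,\Theta)$ is principally polarized of dimension $n$. Let $F$ be a fibre of $A\to\Ga$. Take $W=p\Theta+qF$, with $p,q$ large and coprime, and put $L=mW$. The type of $L$ begins with $d_1$.

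For $\ep\in\ZZ^s$, consider
$$Y_\ep=\{\sigma=0,\ \ w_j^{h_j}=\sigma_j\},\qquad w_j\in L_j=m_{j-1}W+\ep_jF,$$
where $\sigma\in H^0(W)$ and $\sigma_j\in H^0(h_jL_j)$ are general. If $q$ is large with respect to $\ep$, then $Y_\ep$ is smooth and canonically polarized. The manifold $Y_0$ is a tower, so it is diffeomorphic to $X$.

The map $f:Y_\ep\to A$ is $n$-connected. To see this, form the cyclic coverings over $A$ first, and apply the Lefschetz theorem to the ramification and branch divisors at each step. Then apply it to $\{\sigma=0\}$. Also $f_*[Y_\ep]=L$.

The virtual normal bundle of $f$ is
$$\nu_\ep=\hol(W)+\sum_j(L_j^{h_j}-L_j).$$
Since $F^2=0$,
$$\mathrm{ch}(\nu_\ep)=e^L+F\sum_{i\geq1}\frac{S_i\,W^{i-1}}{(i-1)!},\qquad S_i=\sum_j\frac{\ep_j}{m_{j-1}}\bigl(m_j^i-m_{j-1}^i\bigr).$$
It follows that
$$K_{Y_\ep}^n=L^{n+1}+nS_1L^nF,\qquad (-1)^ne(Y_\ep)=L^{n+1}+LW^{n-1}F\sum_{i=1}^nS_im^{n-i}.$$
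By Vandermonde's determinant, $S_1,\dots,S_{n+2}$ are independent linear forms in $\ep$. Choose $\ep$ with $S_1\neq0$, $S_3=-m^2S_1$, and $S_i=0$ for the other $i\le n+2$. The manifolds $Y_{l\ep}$ then all have the Euler characteristic of $X$, and they have distinct values of $K^n$.

The same formulae define smooth bundles on $A\times S^2$, with $F$ replaced by the generator of $H^2(S^2)$ in the terms $\ep_jF$. There $\nu_\ep-L$ is linear in $\ep$ and has vanishing Pontryagin character. After doubling $\ep$, it is trivial as a real stable bundle.

Choose smooth sections making the equations transverse over $A\times S^2$. They define a closed manifold over $A\times S^2$, with normal bundle stably identified with $L$. This is a class in the stable cohomotopy of $A\times S^2$, twisted by $L$. Its pull-back under $(\mathrm{id},\phi_l):A\to A\times S^2$, where $\phi_l$ factors through a map $\Ga\to S^2$ of degree $l$, is represented by $Y_{l\ep}$.

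The twist comes from $A$, and $S^2_+$ splits stably as $S^0\vee S^2$. Therefore
$$[Y_{l\ep}]=[Y_0]+l\theta$$
in the bordism group of $2n$-manifolds over $A$ with stable normal bundle $L$, for some class $\theta$. The image of $\theta$ in $H_{2n}(A)$ is zero. By the Atiyah--Hirzebruch spectral sequence, $\theta$ is killed by an integer $l_0$ depending only on $n$.

Hence $Y_0,Y_{l_0\ep},\dots,Y_{rl_0\ep}$ have bordant normal $(n-1)$-smoothings in $A\times BO\langle n+1\rangle$. So they are stably diffeomorphic.

For large $p$ and $q$, the system $|L|$ has a member whose only singularities are $g(n)$ points of type $z_0^7+z_1^3+z_2^2+\dots+z_n^2$. The Milnor fibre of this singularity is parallelizable and $(n-1)$-connected. Its intersection form is unimodular of rank $12$, and indefinite when $n$ is even. It therefore splits off $S^n\times S^n$. So $X$ splits off $g(n)$ such summands, and cancellation finishes the proof. \qed

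\section{Final questions}

For surfaces, Theorem \ref{C} leaves finitely many types undecided for each $d_1>1$. Which of them admit a second component?

For $n\geq3$ we do not know whether the component is unique when $d_1>1$ has at most $n+1$ prime factors. The case of prime $d_1$ is of particular interest. The construction of Section \ref{surfaces} does not carry over directly, because the divisor $E$ would enlarge the second cohomology.

\end{document}
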